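\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{proposition}[thm]{\bf Proposition}
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{corollary}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{question}[thm]{\bf Question}
\newtheorem{problem}[thm]{\bf Problem}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pdreg}{pdreg}
\newcommand{\mc}{\tau_{\max}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{The sizes of Betti tables for a given MAX MIN vertex cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a graph $G$ without isolated vertices, let $\mc(G)$ be the largest size of a minimal vertex cover, and let $\pd(G)$ and $\reg(G)$ be the projective dimension and the regularity of the quotient by its edge ideal. We prove that $\pd(G)+\reg(G)\le 2\mc(G)$, with equality exactly for disjoint unions of balanced complete bipartite graphs. We then determine, for every $n$ and over every field, all triples $(\mc(G),\pd(G),\reg(G))$ arising from graphs, and from connected graphs, on $n$ vertices. The case $\mc(G)=2\sqrt n-2$ is due to H\`a and Hibi.
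\end{abstract}

\maketitle

\section{Introduction}

The minimal vertex covers of a graph give the minimal primes of its edge ideal, and so they bound the length of the minimal free resolution from below. This paper determines how far they also bound the size of the resolution from above.

Let $G$ be a finite simple graph on $n\ge2$ vertices, none of them isolated. Let $K$ be a field and let $I(G)\subseteq K[V_G]$ be the edge ideal of $G$. We write $\pd(G)$ and $\reg(G)$ for the projective dimension and the regularity of $K[V_G]/I(G)$, and $\mc(G)$ for the largest size of a minimal vertex cover of $G$. Then
$$\pd(G)\ge\mc(G)\ge 2\sqrt n-2,$$
where the second inequality goes back to Bollob\'as and Cockayne \cite{BoC} and Favaron \cite{Fa}. H\`a and Hibi \cite[Theorem 5.4]{HH} proved that $\mc(G)=2\sqrt n-2$ forces $(\pd(G),\reg(G))=(2\sqrt n-2,1)$, unless $G$ is $2K_2$ or $C_4$. This is the extreme case of the following question.

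\begin{question}\label{question}
Given $n$ and $t$, which pairs $(\pd(G),\reg(G))$ occur among the graphs $G$ on $n$ vertices with $\mc(G)=t$?
\end{question}

Several neighboring questions have been answered. Brigham, Carrington and Vitray \cite{BCV} characterized the connected graphs with $\mc(G)=\lceil2\sqrt n-2\rceil$. The pairs $(\pd(G),\reg(G))$ were found in \cite{HH} when $\reg(G)=1$, and by Erey and Hibi \cite{EH} for connected bipartite graphs. Following \cite{HKKMV,HKU}, Kanno \cite{Ka} determined all triples of dimension, depth and regularity for connected graphs on $n$ vertices, and hence all pairs $(\pd(G),\reg(G))$ for these graphs. These results do not say how much $\pd(G)$ can exceed $\mc(G)$, nor how this excess restricts the regularity. That is the difficult part of Question \ref{question}.

Our first main result bounds both sides of the Betti table at once, independently of $n$. We call a graph \emph{balanced} if each of its connected components is a complete bipartite graph of the form $K_{a,a}$.

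\medskip
\noindent\textbf{Theorem \ref{thm.sum}.} If $G$ is balanced, then $\pd(G)+\reg(G)=2\mc(G)=n$. Otherwise,
$$\pd(G)+\reg(G)\le 2\mc(G)-1\quad\text{and}\quad \pd(G)+2\reg(G)\le n+\mc(G)-1.$$

Our second main result answers Question \ref{question} completely. For integers $x,y\ge0$, set
$$Q(x,y)=\max_{k\in\mathbb Z_{\ge0}}(x-k)(y+k)=\begin{cases}xy&\text{if }x\le y,\\ \lfloor (x+y)^2/4\rfloor&\text{if }x\ge y.\end{cases}$$

\medskip
\noindent\textbf{Theorem \ref{thm.spec}.} Let $n\ge2$, $p\ge t\ge1$ and $r\ge1$ be integers. Put $e=p-t$ and $g=2t-p-r$. There is a graph $G$ on $n$ vertices with $(\mc(G),\pd(G),\reg(G))=(t,p,r)$ if and only if one of the following holds:
\begin{enumerate}
\item $n<2t$, $g\ge1$, $p\le n-1$ and $2r+e\le n-1$;
\item $n=2t$ and $g\ge0$;
\item $n>2t$, $g\ge3$, and at least one of the following holds:
\begin{enumerate}
\item $n-2t\le (g-1)^2/4$;
\item $2\le r\le e+1$ and $n-2t\le Q(g-3,r)$;
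\item $2\le e+1<r$ and $n-2t\le Q(g-2,e+1)-(e+1)$.
\end{enumerate}
\end{enumerate}
In that case $G$ can be chosen connected if and only if $g\ge1$ or $r=1$.

\medskip

If $n=s^2\ge9$ and $t=2s-2$, only $(p,r)=(t,1)$ remains, as in \cite{HH}; see Proposition \ref{prop.sqrt}. Forgetting $t$, we obtain the answer to \cite[Question 1.1]{HH} and a proof of \cite[Conjecture 5.7]{HH} in Corollary \ref{cor.spec}. For connected graphs, that corollary is already a consequence of \cite{Ka}.

Section \ref{sec.prelim} fixes notation and recalls the tools we use. Section \ref{sec.sqrt} bounds $\pd(G)$ and $\reg(G)$ separately when $n>2\mc(G)$. In Section \ref{sec.sum} we compare an induced subgraph that determines $\pd(G)$ with one that determines $\reg(G)$, and prove Theorem \ref{thm.sum}. Section \ref{sec.spec} contains the proof of Theorem \ref{thm.spec}.

\section{Independence complexes of finite graphs and algebraic invariants}\label{sec.prelim}

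The graph $G$ of our theorems has no isolated vertices, but the facts in this section hold for all graphs. We write $V=V_G$. For $X\subseteq V$, let $G[X]$ be the induced subgraph on $X$ and let $G-X=G[V\sm X]$. Let $N(X)$ be the set of vertices with a neighbor in $X$, and let $N[X]=N(X)\cup X$. We say that $X$ \emph{dominates} $Y$ if $Y\subseteq N(X)$. A \emph{maximal independent set of $X$} is one of $G[X]$. The least size of a vertex cover of $G[X]$ is $\tau(X)$, and $\reg(X)$ means $\reg(G[X])$.

The minimal vertex covers are the complements of the maximal independent sets. So for every independent set $X$, some minimal vertex cover misses $X$ and contains $N(X)$.

\begin{defn}
Let $\Ind(Y)$ be the simplicial complex of independent subsets of $Y\subseteq V$. We say that $Y$ \emph{has type $j$} if $\widetilde H_{j-1}(\Ind(Y);K)\ne0$.
\end{defn}

A set may have several types, or none. The empty set has type $0$ only, and no other set has type $0$. If $G[Y]$ has an isolated vertex, then $\Ind(Y)$ is a cone and $Y$ has no type. If $G[Y]$ is complete bipartite, then $Y$ has type $1$ only. Hochster's formula \cite[Corollary 5.12]{MS} gives
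\begin{equation}\label{eq.hoch}
\pd(G)=\max\{|Y|-j \mid Y\text{ has type }j\},\qquad \reg(G)=\max\{j\mid\text{some }Y\text{ has type }j\}.
\end{equation}
In particular, $\pd(K_{a,b})=a+b-1$ and $\reg(K_{a,b})=1$.

The invariants $\mc$, $\pd$ and $\reg$ are additive over disjoint unions, and $\pd\ge\mc$. For a vertex $x$ and $f\in\{\mc,\pd\}$ we have
\begin{gather}
\deg x+f(G-N[x])\le f(G)\le\max\{f(G-x)+1,\ \deg x+f(G-N[x])\},\label{eq.pd}\\
\reg(G-x)\le\reg(G)\le\max\{\reg(G-x),\ \reg(G-N[x])+1\}.\label{eq.reg}
\end{gather}
For $\mc$ this is immediate. For the upper bounds on $\pd$ and $\reg$ see \cite{DHS,DS}; the lower bound on $\pd$ comes from inverting $x$.

For $x\in Y$, the link of $x$ in $\Ind(Y)$ is $\Ind(Y\sm N[x])$. The Mayer--Vietoris sequence therefore yields two rules.
\begin{enumerate}
\item[(R1)] If $Y$ has type $j$, then $Y\sm\{x\}$ has type $j$ or $Y\sm N[x]$ has type $j-1$.
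\item[(R2)] If $Y\sm\{x\}$ has type $j$, then $Y$ or $Y\sm N[x]$ has type $j$.
\end{enumerate}
By (R1), if $U$ is inclusion-minimal among the sets of type $r$, then
\begin{equation}\label{eq.min}
U\sm N[y]\text{ has type }r-1\text{ for every }y\in U.
\end{equation}
Passing to such minimal sets is the idea behind the prime graphs of B{\i}y{\i}ko\u{g}lu and Civan \cite{BiC}. The next three lemmas are versions of the known link between domination and the topology of independence complexes, due to Aharoni and Haxell \cite{AH} and Meshulam \cite{Me}; see also \cite{DS}.

\begin{lemma}\label{lem.red}
Let $Y$ have type $j$ and let $P\subseteq V$. There is an independent set $X\subseteq P\cap Y$ such that $Y\sm(P\cup N(X))$ has type $j-|X|$.
\end{lemma}

\begin{proof}
Apply (R1) to a remaining vertex $x$ of $P$ until none is left, and put $x$ into $X$ whenever the second alternative is used.
\end{proof}

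\begin{lemma}\label{lem.dom}
Let $Y$ have type $j$ and let $J$ be an independent set. Then $J\cap Y$ is dominated by an independent set of size $j$ in $Y\sm J$. Consequently, $Y$ has a maximal independent set disjoint from $J$, and every vertex cover of $G$ contains an independent set of size $\reg(G)$.
\end{lemma}

\begin{proof}
Take $P=V\sm J$ in Lemma \ref{lem.red}. The set $(J\cap Y)\sm N(X)$ is independent and has type $j-|X|$, so it is empty and $|X|=j$. A maximal independent set of $Y$ containing $X$ misses $J$. For the last assertion, let $J$ be the complement of the cover.
\end{proof}

In particular, $\reg(X)\le\tau(X)$ for all $X$. If $Y$ has a type and $I$ is a maximal independent set of $Y$, then
\begin{equation}\label{eq.two}
\mc(G)\ge|Y|-|I|\qquad\text{and}\qquad\mc(G)\ge|I|+\tau(V\sm I).
\end{equation}
The first inequality holds because $I$ dominates $Y\sm I$. For the second, $I$ is dominated by an independent set, by Lemma \ref{lem.dom}. So $I$ lies in a minimal vertex cover of $G$, whose other vertices cover $G-I$.

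\begin{lemma}\label{lem.step}
Let $Y$ have type $j$, let $y\in Y$ and let $S\subseteq V$. There are $x\in N(y)\cap Y$ and a set $Z$ with $x\in Z\subseteq N(y)\cap Y$ such that $Y'=Y\sm(Z\cup N(x))$ has type $j-1$, and
$$|N(z)\cap S|\ge|N(x)\cap S|\quad\text{for all }z\in Z.$$
\end{lemma}

\begin{proof}
Delete the neighbors $z$ of $y$ from $Y$ one at a time, in weakly decreasing order of $|N(z)\cap S|$. At the end $y$ is isolated. Let $x$ be the first vertex whose deletion leaves a set that does not have type $j$. Let $Z$ consist of $x$ and its predecessors, and apply (R1).
\end{proof}

We call $(x,Z,Y')$ a \emph{step in $Y$ at $y$, ordered by $S$}; we omit $S$ when it is irrelevant. If $I'$ is a maximal independent set of $Y'$, a \emph{lift} of $I'$ is a maximal independent set $I$ of $Y$ containing $I'\cup\{x\}$. Every lift satisfies $I\subseteq I'\cup Z$ and $y\notin I$.

\section{Minimum vertex covers and $2\sqrt{n-2\mc(G)}$}\label{sec.sqrt}

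This short section shows where the quadratic conditions of Theorem \ref{thm.spec} come from. From now on, for a given graph $G$ we write
$$t=\mc(G),\quad p=\pd(G),\quad r=\reg(G),\quad e=p-t,\quad g=t-r-e,\quad E=n-2t.$$
The following lemma rests on K\H{o}nig's alternating paths, used as in crown decompositions \cite{CFJ}.

\begin{lemma}\label{lem.match}
Let $T$ be a vertex cover of minimum size $c$, let $J=V\sm T$ and let $m=t-c$. Let $S\subseteq J$ and $s=\max\{|S'|-|N(S')| : S'\subseteq S\}$. If $J\sm S$ is dominated by a union of $k$ independent sets, then
$$E\le(k-2)m+s.$$
\end{lemma}

\begin{proof}
By the deficiency form of Hall's theorem, some matching between $J$ and $T$ covers all but $s$ vertices of $S$. Augment it to a maximum matching between $J$ and $T$, and let $D$ be the set of unmatched vertices of $J$. Then $|D|\ge n-2c$ and $|D\cap S|\le s$.

Let $R\subseteq J$ consist of $D$ and the vertices of $J$ reachable from $D$ by alternating paths. By maximality, $N(R)$ is matched into $R\sm D$. So any vertex cover $C$ has at least $|N(R)|$ vertices in $N[R]\sm D$. It also has at least $c-|N(R)|$ vertices outside $N[R]$, because $(C\sm N[R])\cup N(R)$ is a vertex cover. Hence $|C\sm D|\ge c$.

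Thus a minimal vertex cover contains at most $m$ vertices of $D$, and so an independent set dominates at most $m$ of them. We obtain $E+2m=n-2c\le|D|\le km+s$.
\end{proof}

\begin{proposition}\label{prop.sqrt}
If $n>2t$, then
$$\reg(G)\le t-1-2\sqrt{n-2t}\qquad\text{and}\qquad\pd(G)\le 2t-2-2\sqrt{n-2t}.$$
\end{proposition}

\begin{proof}
Keep the notation of Lemma \ref{lem.match}. Choose $W$ of type $j$ with $|W|=p+j$; then $j\ge1$. By Lemma \ref{lem.dom}, $T$ contains an independent set of size $r$, and also a maximal independent set of $W$. The latter has at least $e+j$ elements, by \eqref{eq.two}. So $T$ contains an independent set of size $a=\max\{r,e+1\}$, and $T$ is a union of $c-a+1$ independent sets. Since $T$ dominates $J$, Lemma \ref{lem.match} with $S=\emptyset$ gives $0<E\le(t-a-1-m)m$. Both factors are positive, so $t-a-1\ge2\sqrt E$.
\end{proof}

\section{The bound $\pd(G)+\reg(G)\le2\mc(G)$ for an arbitrary graph}\label{sec.sum}

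In view of \eqref{eq.two}, we look for a maximal independent set of $Y$ whose complement still needs a large vertex cover. In the two lemmas of this section, $r$ and $j$ are arbitrary nonnegative integers.

\begin{lemma}\label{lem.one}
Let $U$ have type $r$ and let $Y$ have type $j$. Then at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\tau((U\cup Y)\sm I)\ge r-j+1$ for some maximal independent set $I$ of $Y$;
\item $\reg(U\sm Y)\ge r-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. We may assume that $U$ is minimal of type $r$ and that (i) fails. If $U\cap Y=\emptyset$, and in particular if $j=0$, then (ii) holds. Otherwise, take a step $(x,Z,Y')$ in $Y$ at some $y\in U\cap Y$, ordered by $Y$. The set $U'=U\sm N[y]$ has type $r-1$ and misses $Z$. If (i) held for $(U',Y')$, a lift would give (i) for $(U,Y)$. So, by induction, $R=U'\sm Y'$ satisfies $\reg(R)\ge r-j$. It remains to prove that $R\cap Y=\emptyset$.

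We have $R\cap Y\subseteq N(x)$. Hence every maximal independent set $I$ of $Y$ containing $x$ misses $R\cup\{y\}$. Let $v\in U\cup Y$ be a neighbor of $y$. The edge $yv$ is disjoint from $R$, and (i) fails, so $v$ lies in every such $I$. This means that $v\in Y\sm N(x)$ and $N(v)\cap Y\subseteq N(x)$. As $G[Y']$ has no isolated vertex, $v\notin Y'$. So $v\in Z$, and the ordering gives $N(v)\cap Y=N(x)\cap Y$.

Therefore a vertex $b\in R\cap Y$ would be adjacent to all neighbors of $y$ in $U$. Then $y$ would be isolated in $G[U\sm N[b]]$, contrary to \eqref{eq.min}.
\end{proof}

\begin{thm}\label{thm.sum}
Let $G$ be a graph on $n$ vertices. If $G$ is balanced, then $\pd(G)+\reg(G)=2\mc(G)=n$. Otherwise,
$$\pd(G)+\reg(G)\le 2\mc(G)-1\quad\text{and}\quad \pd(G)+2\reg(G)\le n+\mc(G)-1.$$
\end{thm}

\begin{proof}
The first assertion follows from additivity. Choose $U$ of type $r=\reg(G)$, and $W$ of type $j$ with $|W|=p+j$. Then $j\le r$. By \eqref{eq.two}, each maximal independent set $I$ of $W$ has $|I|\ge e+j$.

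\smallskip
\noindent\textbf{Case 1:} $|I|+\tau(V\sm I)\ge r+e+1$ for some such $I$. Then $t\ge r+e+1$ by \eqref{eq.two}, which is the first inequality. The vertex cover $V\sm I$ contains an independent set of size $r$, so $|V\sm I|\ge r+\tau(V\sm I)$. Hence $n\ge 2r+e+1$, which is the second inequality.

\smallskip
\noindent\textbf{Case 2:} $|I|+\tau(V\sm I)\le r+e$ for all such $I$. We show that $G$ is balanced. Part (i) of Lemma \ref{lem.one} fails for $(U,W)$, so $\tau(V\sm W)\ge r-j$. Thus $|I|=e+j$ and $\tau(V\sm I)=r-j$ for all $I$. A minimal vertex cover of $G$ that misses $I$ contains the $t$ vertices of $W\sm I$, and hence no others. So $G-W$ has no edges, and $r=j$.

Now every maximal independent set of $W$ is a vertex cover of $G$. Two of them are disjoint, by Lemma \ref{lem.dom}. So all edges lie inside $W$, and $W=V$. A graph in which all maximal independent sets are vertex covers has no triangle. It has no induced path on four vertices either: extend the two ends to a maximal independent set. Its components are therefore complete bipartite. Since all maximal independent sets of $G$ have the same size, $G$ is balanced.
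\end{proof}

When $n>2t$ we shall need one more unit than Lemma \ref{lem.one} provides.

\begin{lemma}\label{lem.two}
Let $U$ have type $r$, let $Y$ have type $j$, and let $J$ be a maximal independent set of $Y$. Then at least one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\tau((U\cup Y)\sm I)\ge r-j+2$ for some maximal independent set $I$ of $Y$;
\item $\tau((U\cup Y)\sm I)\ge r-j$ for some maximal independent set $I$ of $Y$ with $I\cap J=\emptyset$;
\item $\tau(U\sm J)\ge r-j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. If $j=0$, then (ii) holds with $I=\emptyset$. Let $j\ge1$. We may assume that $U$ is minimal of type $r$. Suppose that all three statements fail. Since (iii) fails, there is a vertex $y\in U\cap J$.

Take a step $(x,Z,Y')$ in $Y$ at $y$, ordered by $J$. Then $Z\cap J=\emptyset$, so $J\cap Y'=J\sm N(x)$. Extend this set to a maximal independent set $J'$ of $Y'$, and put $U'=U\sm N[y]$. As $Z$ misses $U'\cup Y'\cup J$, statement (i) or (ii) for $(U',Y',J')$ would lift to the same statement for $(U,Y,J)$. By induction, therefore,
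$$\tau(U'\sm J')\ge r-j+1.$$
Let $I$ be a lift of $J'$. It misses $U'\sm J'$ and $y$. An edge at $y$ is disjoint from $U'$, and (i) fails, so
\begin{equation}\label{eq.nbrs}
N(y)\cap(U\cup Y)\subseteq I\subseteq J'\cup Z.
\end{equation}
In particular, the independent set $I$ contains both $Z$ and $J\sm N(x)$. So $N(z)\cap J\subseteq N(x)\cap J$ for all $z\in Z$, and the ordering forces equality. Since (iii) fails, there is a vertex $b\in(U'\sm J')\cap J$. Then $b\in N(x)$, and we conclude that $Z\subseteq N(b)$.

We now use $b$ in place of $y$ to shrink $U$. The set $U\sm N[b]$ has type $r-1$ and contains $y$. A step in this set at $y$ gives a neighbor $y'\in U\sm N[b]$ of $y$ and a set
$$U''\subseteq U\sm(N[b]\cup N[y'])$$
of type $r-2$. As $y'\notin Z$, \eqref{eq.nbrs} shows that $y'\in J'$. Take a step $(x',Z',Y'')$ in $Y'$ at $y'$, and extend $J'\cap Y''$ to a maximal independent set $J''$ of $Y''$. The set $Y''$ has type $j-2$, and $J''\supseteq J\cap Y''$. Also, $Z\cup Z'$ misses $U''\cup Y''\cup J$, because $Z\subseteq N(b)$ and $Z'\subseteq N(y')\cap Y'$.

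Apply the induction hypothesis to $(U'',Y'',J'')$. Statement (ii) would lift twice to statement (ii) for $(U,Y,J)$. So (i) or (iii) holds. In either case, some maximal independent set $I''$ of $Y''$ satisfies
$$\tau((U''\cup Y'')\sm I'')\ge r-j+1.$$
Lift $I''$ twice to a maximal independent set $I^*\subseteq I''\cup Z\cup Z'$ of $Y$. It contains $x$ and $x'$, so it misses $y$ and $y'$. The edge $yy'$ is disjoint from $U''\cup Y''$. Hence $\tau((U\cup Y)\sm I^*)\ge r-j+2$, which is (i). This is a contradiction.
\end{proof}

\section{The spectrum of $(\mc(G),\pd(G),\reg(G))$}\label{sec.spec}

We first prove the remaining restrictions on $(t,p,r)$, and then construct graphs for all triples that satisfy them.

\begin{proposition}\label{prop.joint}
Suppose that $E>0$, $r\ge2$ and $e\ge1$, and put $\mu=\min\{r,e+1\}$. There is an integer $m\ge1$ for which one of the following holds:
\begin{enumerate}[\rm(I)]
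\item $E\le(g-1-m)m$;
\item $E\le(g-3-m+\min\{m,\mu\})m$;
\item $r>e+1$, $m>e+1$ and $E\le(g+e-1-m)m-(e+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T,c,J,m$ be as in Lemma \ref{lem.match}. The proof of Proposition \ref{prop.sqrt} shows that $m\ge1$. Consider the decreasing function $f(b)=(t-b-1-m)m$. The bounds on $E$ in (I), (II) and (III) are, respectively,
\begin{equation}\label{eq.targets}
f(r+e),\qquad f(\max\{r+1,\ e+2,\ r+e+2-m\}),\qquad f(r)-(e+1).
\end{equation}

By \eqref{eq.hoch}, for a suitable $j$ there are sets $F\subseteq J$ and $W\subseteq V\sm N[F]$ such that $W$ has type $j$ and $|N(F)|+|W|\ge p+j$; one may take $F=\emptyset$. Choose them so that $J\cap(F\cup W)$ is as large as possible. If $z\in J\sm(F\cup W)$, then by (R2) we could replace $(F,W)$ by $(F,W\cup\{z\})$ or by $(F\cup\{z\},W\sm N(z))$. So $J\subseteq F\cup W$. Put
$$H=G-N[F],\quad T_0=T\sm N(F),\quad J_0=J\sm F,\quad c_0=|T_0|,\quad t_0=t-|N(F)|=c_0+m.$$
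Then $J_0\subseteq W$, and $J_0$ is a maximal independent set of $H$. Moreover,
\begin{equation}\label{eq.W}
\mc(H)\le t_0\qquad\text{and}\qquad|W|\ge t_0+e+j.
\end{equation}
Thus $j\ge1$, and every maximal independent set of $W$ has at least $e+j$ elements. By Lemma \ref{lem.dom}, one such set $I_0$ lies in $T_0$; it dominates $J_0$. In particular, $c_0\ge e+j$.

Next apply Lemma \ref{lem.red} to a set of type $r$, with $P=N(F)$. This gives an independent set $A\subseteq N(F)$ and a set $U$ of type $r_0=r-|A|$ that misses $N(F)\cup N(A)$. Since $G[U]$ has no isolated vertices, $U\subseteq V_H$. Let $B\subseteq T_0$ be a maximal independent set of $U$. Put
$$S=J_0\sm N(B),\qquad s=\max\{|S'|-|N(S')|:S'\subseteq S\},\qquad a=c_0+|A|=c_0+r-r_0.$$
Note that $S\cap U=\emptyset$. The independent set $A\cup B$ and the $c-a$ single vertices of $N(F)\sm A$ together dominate $J\sm S$. The sets $I_0$ and $A$ and the same single vertices dominate $J$. Hence Lemma \ref{lem.match} gives
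\begin{equation}\label{eq.E}
E\le f(a)+s,\qquad E\le f(a-1),\qquad\text{and}\qquad E\le f(a)\ \text{ if }A=\emptyset.
\end{equation}

\noindent\textbf{Claim 1.} We have $c_0\ge r_0+1$, that is, $a\ge r+1$. If $c_0=e+1$, then either $r_0=0$, or $r_0=1$ and $s=0$.

\noindent\textit{Proof of Claim.} We have $r_0\le\tau(U)\le c_0$. Suppose that $r_0=c_0$, and let $x\in T_0$. Apply Lemma \ref{lem.red} to $U$ with $P=T_0\sm\{x\}$. The resulting set has type $c_0-|X|\ge1$, and all its edges contain $x$. So this type is $1$, $X=T_0\sm\{x\}$, and $x$ has a neighbor in $J_0\sm N(T_0\sm\{x\})$. Thus no proper subset of $T_0$ dominates $J_0$. This contradicts Lemma \ref{lem.dom} for $W$, because $j<c_0$.

If $c_0=e+1$, then $j=1$, $T_0=I_0$ and $W=V_H$. The complex $\Ind(W)$ is disconnected, and its vertex set is the union of the faces $T_0$ and $J_0$. So $H$ is complete bipartite, and $r_0\le1$. If $r_0=1$, then $B\ne\emptyset$ and $S=\emptyset$. $\blacksquare$

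\smallskip
\noindent\textbf{Claim 2.} We have $c_0\ge r_0+e$ or $t_0\ge r_0+e+2$.

\noindent\textit{Proof of Claim.} Apply Lemma \ref{lem.two} to $(U,W,J_0)$. In case (i), \eqref{eq.two} for $H$ gives $t_0\ge(e+j)+(r_0-j+2)$. In case (ii), $I\subseteq T_0$ and $T_0\sm I$ covers $H-I$, so $c_0\ge(e+j)+(r_0-j)$. In case (iii), $|T_0\sm I_0|\ge\tau(T_0)\ge r_0-j+1$, so $c_0>r_0+e$. $\blacksquare$

\smallskip
\noindent\textbf{Claim 3.} If $s\ge1$, then $c_0\ge r_0+e+1$ or $t_0\ge r_0+e+s+2$.

\noindent\textit{Proof of Claim.} Choose $S'\subseteq S$ attaining $s$. In the rest of this claim, neighborhoods are taken in $H$. Put $P=N(S')\subseteq T_0\sm B$, so that $|S'|\ge|P|+s$. Take a step $(x,Z,Y_1)$ in $W$ at a vertex of $S'$, ordered by $W$. Then apply Lemma \ref{lem.red} to $Y_1$ and $P$. Together these give an independent set $X$, with $x\in X\subseteq P$, such that $Y=W\sm(P\cup N(X))$ has type $j-|X|$. Since $G[Y]$ has no isolated vertices, $X$ dominates $S'$.

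Let $I$ be any maximal independent set of $Y$, and let $C$ be any minimal vertex cover of $H$ that misses $X\cup I$. Then $C$ contains $W\sm(P\cup I)$. Let $\varepsilon$ be the number of its vertices in $P\cup(V_H\sm W)$. By \eqref{eq.W},
$$|I|\ge e+j+\varepsilon-|P\cap W|.$$
By Lemma \ref{lem.dom}, some independent subset of $Y$ dominates $I$. Its union with $X$ is independent and dominates $I\cup S'$. So a minimal vertex cover of $H$ contains $I\cup S'$. As $S'$ misses $U\cup Y$, we get
$$t_0\ge|I|+|S'|+\tau((U\cup Y)\sm I)\ge e+j+s+\varepsilon+|P\sm W|+\tau((U\cup Y)\sm I).$$

Assume now that $t_0\le r_0+e+s+1$. Then, for all choices of $I$ and $C$,
$$\varepsilon+|P\sm W|+\tau((U\cup Y)\sm I)\le r_0-j+1.$$
So Lemma \ref{lem.one} gives $\reg(U\sm Y)\ge r_0-j+|X|$. It follows that $X=\{x\}$, that $P\subseteq W$, and that $\varepsilon=0$ for all choices. Every vertex of $Y$ lies in some $I$. Hence $P\cup(V_H\sm W)$ is independent and has no neighbor in $Y$.

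Consequently $N(v)\subseteq N(x)\subseteq W$ for every $v\in P$. Such a vertex $v$ cannot lie in $Y_1$, where it would be isolated. So $v\in Z$, and the ordering gives
\begin{equation}\label{eq.twin}
N(v)=N(x)\quad\text{for all }v\in P.
\end{equation}

Let $L=T_0\sm(P\cup Y)$. We show that $|L|\ge r_0-j+1$. Otherwise $U\sm Y$ has a subset of some type $\rho>|L|$. Lemma \ref{lem.red} then gives $X_1\subseteq L$ and a set $U_1\subseteq (U\cap(P\cup J_0))\sm N(X_1)$ of type $\rho-|X_1|\ge1$. By \eqref{eq.twin}, $G[U_1]$ is complete bipartite. So $\rho-|X_1|=1$, which forces $X_1=L$, and some $v\in U\cap P$ has no neighbor in $L$. But $v\in U\sm B$ has a neighbor in $B\subseteq T_0$, and this neighbor lies in neither $P$ nor $Y$. This is a contradiction.

Finally, choose $I\subseteq T_0$ by Lemma \ref{lem.dom}. Then $I\cup P$ is a maximal independent set of $W$ contained in $T_0\sm L$. Hence $c_0\ge(e+j)+(r_0-j+1)$. $\blacksquare$

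\smallskip
We now compare \eqref{eq.E} with \eqref{eq.targets}.

\noindent\textbf{Case 1:} $A=\emptyset$ or $s=0$. Here $E\le f(a)$. If $c_0\ge r_0+e$, then $a\ge r+e$ and (I) holds. Otherwise $r_0\ge2$, so Claim 1 gives $a\ge\max\{r+1,e+2\}$. Claim 2 gives $a+m\ge r+e+2$. Thus (II) holds.

\noindent\textbf{Case 2:} $A\ne\emptyset$ and $s\ge1$. Here $E\le f(a-1)$. If $c_0\ge r_0+e+1$, then (I) holds. Otherwise $r_0\ge1$, so Claim 1 gives $a-1\ge c_0\ge e+2$. Claim 3 gives $a+m\ge r+e+s+2$. If $a\ge r+2$, then (II) holds. If not, then $a=r+1$. Hence $r\ge e+2$ and $1\le s\le m-e-1$, and
$$E\le f(r+1)+s\le f(r)-(e+1).$$
This is (III).
\end{proof}

Our examples attach a complete graph with pendant vertices, as in the graphs $H_s$ of \cite{HH}, to a smaller graph.

\begin{lemma}\label{lem.attach}
Let $H$ be a graph with at least one edge and no isolated vertices. Suppose that $H$ has a vertex cover $T$ of size $\mc(H)-m$, where $m\ge0$. Let $k\ge1$ and $0\le d\le km$. There is a connected graph $G$ on $|V_H|+2k+d$ vertices with
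$$\mc(G)=\mc(H)+k,\qquad\pd(G)=\pd(H)+k,\qquad\reg(G)=\reg(H).$$
\end{lemma}

\begin{proof}
Add pairwise adjacent vertices $x_1,\dots,x_k$ and join each to all of $T$. Attach between $1$ and $m+1$ pendant vertices to each $x_i$, with $k+d$ in total. Then $G-N[x_i]$ has no edges and $\deg x_i\le\mc(H)+k$. Deleting one $x_i$ lowers the degree of each of the others by one. Applying \eqref{eq.pd} and \eqref{eq.reg} to $x_1,\dots,x_k$ in turn gives the value of $\reg(G)$ and the upper bounds for $\mc(G)$ and $\pd(G)$. For the lower bounds, apply \eqref{eq.pd} in turn to one pendant vertex at each $x_i$.
\end{proof}

\begin{thm}\label{thm.spec}
Let $n\ge2$, $p\ge t\ge1$ and $r\ge1$ be integers. Put $e=p-t$ and $g=2t-p-r$. There is a graph $G$ on $n$ vertices with $(\mc(G),\pd(G),\reg(G))=(t,p,r)$ if and only if one of the following holds:
\begin{enumerate}
\item $n<2t$, $g\ge1$, $p\le n-1$ and $2r+e\le n-1$;
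\item $n=2t$ and $g\ge0$;
\item $n>2t$, $g\ge3$, and at least one of the following holds:
\begin{enumerate}
\item $n-2t\le (g-1)^2/4$;
\item $2\le r\le e+1$ and $n-2t\le Q(g-3,r)$;
\item $2\le e+1<r$ and $n-2t\le Q(g-2,e+1)-(e+1)$.
\end{enumerate}
\end{enumerate}
In that case $G$ can be chosen connected if and only if $g\ge1$ or $r=1$.
\end{thm}

\begin{proof}
Suppose that $G$ exists. If $n\le2t$, then (1) or (2) follows from Theorem \ref{thm.sum} and \eqref{eq.hoch}. If $g=0$, then $G$ is balanced and has $r$ components.

Let $E=n-2t>0$. If $r=1$ or $e=0$, Proposition \ref{prop.sqrt} says that $g-1\ge2\sqrt E$, so $g\ge3$ and (a) holds. Otherwise we use Proposition \ref{prop.joint}. Each of its alternatives forces $g\ge3$, because $E>0$. Alternative (I) gives (a), and (III) gives (c). Alternative (II) gives $E\le Q(g-3,\mu)$. This implies (b) or (c), since $Q(g-3,\mu)\le Q(g-2,\mu)-\mu$.

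We turn to the constructions.

\smallskip
\noindent\textbf{Case 1:} (1) holds. Put $\delta=n-p\ge1$ and
$$\sigma=\min\{\delta,r\}-1,\qquad\rho=r-\sigma,\qquad k=\delta-1-\sigma,\qquad q=t-\delta+1.$$
Then $q\ge\rho+e+1$ and $q\ge2\rho$. Indeed, if $\delta\le r$, these inequalities are $g\ge1$ and $2r+e\le n-1$. If $\delta>r$, then $\rho=1$ and $q=2t-n+e+1\ge e+2$.

Start with a set $R$ of $q$ vertices carrying exactly $\rho$ edges, pairwise disjoint, and with $\sigma$ further disjoint edges outside $R$. Add an independent set $O$ of size $e+1$. Join each vertex of $O$ to all of $R$ and to one fixed end of each further edge. The resulting graph $H$ is connected and has $n-2k$ vertices.

Each $z\in O$ has degree $q+\sigma=t-k\ge r+e+1$, and $H-N[z]$ has no edges. The edges of $H-O$ form $rK_2$. Deleting the vertices of $O$ in turn, \eqref{eq.pd} and \eqref{eq.reg} give $\pd(H)\le t-k+e$ and $\reg(H)=r$. The bound on $\pd(H)$ is attained, since $O\cup N(O)$ has type $1$. The minimal vertex covers of $H$ are $N(O)$ and sets of size $r+e+1$ containing $O$, so $\mc(H)=t-k$. If $k=0$, take $G=H$. Otherwise apply Lemma \ref{lem.attach} with $m=d=0$.

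\smallskip
\noindent\textbf{Case 2:} (2) or (3)(a) holds. Put $m=0$ in the former case and $m=\lfloor(g-1)/2\rfloor$ in the latter, so that $0\le E\le(g-1-m)m$. Let $H$ be the disjoint union of $K_{e+1,e+1+m}$ and $(r-1)K_2$. It has a vertex cover of size $r+e$, and
$$\mc(H)=r+e+m,\quad\pd(H)=\mc(H)+e,\quad\reg(H)=r,\quad|V_H|=2\mc(H)-m.$$
If $g=0$, take $G=H$, which is connected when $r=1$. Otherwise apply Lemma \ref{lem.attach} with $k=g-m$ and $d=E+m$.

\smallskip
For the last two cases, let $1\le\rho\le e+1$. Form $\Gamma_\rho$ from $K_{e+1,e+1}$, with sides $O$ and $O'$, by attaching pendant vertices $v_1,\dots,v_\rho$ to distinct vertices of $O$. A maximal independent set of $\Gamma_\rho$ either contains $O'$, or contains $u$ or the pendant vertex at $u$ for every $u\in O$. Hence
$$\mc(\Gamma_\rho)\le e+1+\rho,\qquad\pd(\Gamma_\rho)\le2e+1+\rho,\qquad\reg(\Gamma_\rho)=\rho.$$
The second bound is the number of vertices minus one. The last equality follows by applying \eqref{eq.reg} to the vertices of $O'$ in turn.

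\smallskip
\noindent\textbf{Case 3:} (3)(b) holds. Choose $m\ge r$ with $E\le(g-3+r-m)m$. Form $H$ from $\Gamma_r$ by adding a vertex $x$ joined to $v_1,\dots,v_r$ and to $m-r+1$ new pendant vertices. Then $\deg x=m+1$. Up to isolated vertices, $H-N[x]$ is $K_{e+1,e+1}$ and $H-x$ is $\Gamma_r$. So \eqref{eq.pd} and \eqref{eq.reg} give
$$\mc(H)=e+2+m,\quad\pd(H)=\mc(H)+e,\quad\reg(H)=r.$$
Also $|V_H|=2\mc(H)-m$, and $O\cup\{x\}$ is a vertex cover of size $\mc(H)-m$. Apply Lemma \ref{lem.attach} with $k=g+r-2-m$ and $d=E+m$.

\smallskip
\noindent\textbf{Case 4:} (3)(c) holds. Choose $m\ge e+1$ with $E\le(g+e-1-m)m-(e+1)$. Form $H'$ from $\Gamma_{e+1}$ by adding an edge $xx'$, joining $x$ to $v_1,\dots,v_{e+1}$, and attaching $m-e$ pendant vertices to each of $x$ and $x'$. Then $\deg x=m+2$. Up to isolated vertices, $H'-N[x]$ is $K_{e+1,e+1}$, and $H'-x$ is the disjoint union of $\Gamma_{e+1}$ and $K_{1,m-e}$. So \eqref{eq.pd} and \eqref{eq.reg} give $\mc(H')=e+3+m$, $\pd(H')=\mc(H')+e$ and $\reg(H')=e+2$.

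Let $H$ be the disjoint union of $H'$ and $(r-e-2)K_2$. It has a vertex cover of size $r+1$, and
$$\mc(H)=r+1+m,\quad\pd(H)=\mc(H)+e,\quad\reg(H)=r,\quad|V_H|=2\mc(H)-(e+1).$$
Apply Lemma \ref{lem.attach} with $k=g+e-1-m$ and $d=E+e+1$.
\end{proof}

As in \cite{HH}, let $\pdreg(n)$ be the set of pairs $(\pd(G),\reg(G))$ for graphs $G$ on $n$ vertices without isolated vertices.

\begin{corollary}\label{cor.spec}
The set $\pdreg(n)$ consists of the pairs of integers $(p,r)$ with
$$1\le r<n/2\qquad\text{and}\qquad 2\sqrt{n-2r+2}+r-3\le p\le n-1,$$
together with $(n/2,n/2)$ when $n$ is even. If $r\ge2$ and $(p,r)\in\pdreg(n)$, then $(p,r-1)\in\pdreg(n)$.
\end{corollary}

\begin{proof}
For $x\ge r$, the inequality $x\ge2\sqrt{n-2r+2}+r-3$ is equivalent to
\begin{equation}\label{eq.last}
4(n-2x)\le(x-r-1)^2.
\end{equation}
For any graph, \eqref{eq.last} holds with $x=t$: this is trivial if $n\le 2t$, and follows from Proposition \ref{prop.sqrt} otherwise. Also $r\le t\le p\le n-1$. By Theorem \ref{thm.sum}, $r\ge n/2$ only for $G=rK_2$. This proves that the conditions are necessary.

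Conversely, let $(p,r)$ satisfy the displayed conditions. Then $p>r$, and \eqref{eq.last} holds with $x=p$. If $n>2p$, this forces $p-r\ge3$. So Theorem \ref{thm.spec} applies with $t=p$, as it also does to the pair $(n/2,n/2)$. Finally, when $t=p$, the conditions of Theorem \ref{thm.spec} remain true if $r\ge2$ is replaced by $r-1$.
\end{proof}

Our proof passes through the vertex cover number $c$, which is the height of $I(G)$, but Theorem \ref{thm.spec} does not record it. A common refinement of that theorem and Kanno's would solve the following problem.

\begin{problem}
For each $n$, determine the quadruples $(\operatorname{ht}I(G),\mc(G),\pd(G),\reg(G))$ that arise from graphs on $n$ vertices.
\end{problem}

\end{document}
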